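\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{lema}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teor]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teor]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\vp}{\varphi}

\begin{document}

\title{Universal disposition and projections in Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B04, 46B08, 46B26, 46B42}

\begin{abstract}
We give a short, direct proof of the theorem of Avil\'es, Cabello
S\'anchez, Castillo, Gonz\'alez and Moreno that a space of universal
disposition for separable spaces is never isomorphic to a complemented
subspace of a $C(K)$-space. The proof is a finite induction based on
the Hahn--Banach theorem and the pigeonhole principle. It uses neither
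the Benyamini--Lindenstrauss example nor the Gurari\u{\i} space.

With Khintchine's inequality added, the same argument shows that no
space of almost-universal disposition for finite dimensional spaces is
isomorphic to a complemented subspace of a Banach lattice.
\end{abstract}

\maketitle

\section{Universal disposition and complementation}

The following notions go back to Gurari\u{\i} \cite{gur}. For $r\geq1$,
an operator $u$ is called an $r$-isometric embedding if
$r^{-1}\|x\|\leq\|ux\|\leq r\|x\|$ for all $x$.

\begin{defin}
A Banach space $U$ is of \emph{universal disposition} for a class
$\mathfrak M$ of Banach spaces when, for all spaces $A\subset B$ in
$\mathfrak M$, each isometric embedding $A\to U$ extends to an isometric
embedding $B\to U$. It is of \emph{almost-universal disposition} when
each such map extends, for every $r>1$, to an $r$-isometric embedding.
\end{defin}

We deal with the class $\mathfrak F$ of finite dimensional spaces and
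the class $\mathfrak S$ of separable spaces. Both contain the zero
space, so $U\neq0$. Gurari\u{\i} constructed a separable space
$\mathcal G$ of almost-universal disposition for $\mathfrak F$.
Avil\'es, Cabello S\'anchez, Castillo, Gonz\'alez and Moreno \cite{ud}
obtained spaces of universal disposition for $\mathfrak S$ by iterated
push-outs. They proved in \cite[Theorem 6.1]{ud} that no space of
universal disposition for $\mathfrak S$ is isomorphic to a complemented
subspace of a $C(K)$-space, so that none is injective, and they noted
that the same holds with $\mathcal M$-spaces in place of $C(K)$-spaces.
This is the theorem we prove again.

Their argument is a reduction to three earlier results. A closing-off
procedure produces a separable subspace of almost-universal disposition
which is still complemented in a $C(K)$-space. By Lusky's uniqueness
theorem \cite{lusky}, that subspace is $\mathcal G$. By a theorem of
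Wojtaszczyk \cite{woj}, reproved in \cite{ud}, $\mathcal G$ contains a
complemented copy of every separable isometric $L_1$-predual. Finally,
Benyamini and Lindenstrauss \cite{bl} constructed an isometric predual
of $\ell_1$ which is not isomorphic to a complemented subspace of any
$C(K)$-space. Since then, Kubi\'s and Solecki \cite{ks} have found an
elementary proof of Lusky's theorem, and Garbuli\'nska and Kubi\'s
\cite{gk} have carried the separable reduction over to all spaces of
almost-universal disposition for $\mathfrak F$. In all the proofs known
to us, however, the contradiction comes from \cite{bl}. Alspach and
Benyamini \cite{ab} gave a second proof for a variant of that example;
Gasparis \cite{gas} describes both proofs as ``rather hard''. His own
example relies on the structure theory of complemented subspaces of
$C(K)$ and is only shown to be an isomorphic predual of $\ell_1$.

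We dispense with the separable reduction and with all three results.
The whole proof is contained in Sections \ref{sec:back}--\ref{sec:main}.
Its guiding idea is due to \cite{bl} and \cite{ab}: the norm of a
projection is forced up when extreme functionals accumulate at an
average of other ones, and this effect can be iterated. The counting in
Lemma~\ref{pair} is a two-element version of Rosenthal's
disjointification lemma \cite{ros}. What makes the present proof short
is that the gain at each step is recorded in one explicit function,
given by Lemma~\ref{trunc}, and that these functions can simply be added.

Section~\ref{sec:lat} extends the result to almost-universal disposition
and arbitrary Banach lattices. We have not found that statement in the
literature; see \cite{ht} for a survey of complemented subspaces of
Banach lattices.

\section{Background}\label{sec:back}

Scalars are real, except in Remark~\ref{complex}. For vectors
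$x_1,\dots,x_n$ in a Banach space we write
$$
w(x_1,\dots,x_n)=\max_{\pm}\|\pm x_1\pm\dots\pm x_n\|.
$$
Choosing the signs at each point of $K$, one sees that
\begin{equation}\label{signs}
\Big\|\sum_{k=1}^n|a_k|\Big\|\leq w(a_1,\dots,a_n)
\qquad(a_1,\dots,a_n\in C(K)).
\end{equation}
The variation $|\mu|$ of a functional $\mu\in C(K)^*$ is a positive
functional of the same norm, and $|\mu(f)|\leq|\mu|(|f|)$ for every $f$.
We need just one more fact about continuous functions.

\begin{lema}\label{trunc}
Given $a,b\in C(K)$, there is $f\in C(K)$ such that
$$
|f|\leq|a-b|,\qquad |f-a|\leq|b|,\qquad |f-b|\leq|a|.
$$
\end{lema}

\begin{proof}
Truncate $a+b$ at height $|a-b|$; that is, put
$$
f=\big((a+b)\wedge|a-b|\big)\vee\big(-|a-b|\big).
$$
The first inequality is clear. At a point where $ab\leq0$ we have
$f=a+b$, and the other two are equalities. At a point where $ab>0$ we
may assume, by symmetry, that $a\geq b>0$. Then $f=a-b$, so $|f-a|=b$
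and $|f-b|=|a-2b|\leq a$.
\end{proof}

If a nonzero space $U$ is isomorphic to a complemented subspace of
$C(K)$, then after rescaling there are operators
\begin{equation}\label{fact}
e:U\to C(K),\quad \pi:C(K)\to U,\qquad
\pi e=\mathbf 1_U,\quad \|e\|=1,\quad \|\pi\|=\lambda.
\end{equation}

\section{The basic step}\label{sec:step}

Universal disposition is used only to split a functional into many
independent copies.

\begin{lema}\label{split}
Let $U$ be of universal disposition for $\mathfrak F$. Let $E\subset U$
be a finite dimensional subspace, $\vp\in B_{U^*}$ and $m\in\N$. There
are $x_1,\dots,x_m\in U$ and $\vp_1,\dots,\vp_m\in B_{U^*}$ such that
$\vp_i(x_j)=\delta_{ij}$ and
\begin{itemize}
\item[(a)] $\vp_i=\vp$ on $E$, for every $i$;
\item[(b)] $\|y+\sum_it_ix_i\|\leq\max\{\|y\|,\|t\|_\infty\}$ for all
$y\in E\cap\ker\vp$ and $t\in\R^m$.
\end{itemize}
\end{lema}

\begin{proof}
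The map $\imath(y)=(y,(\vp(y),\dots,\vp(y)))$ embeds $E$ isometrically
into $E\oplus_\infty\ell_\infty^m$. Hence there is an isometric
embedding $u:E\oplus_\infty\ell_\infty^m\to U$ with $u\imath(y)=y$ for
$y\in E$. Define the vectors $x_i$ by $u(0,t)=\sum_it_ix_i$, and let
$\vp_i$ be a Hahn--Banach extension of the functional
$u(y,t)\mapsto t_i$. Then $\vp_i(x_j)=\delta_{ij}$ and (a) holds. If
$y\in E\cap\ker\vp$, then $y+\sum_it_ix_i=u(y,t)$, which gives (b).
\end{proof}

Among many such copies, there are two whose measures barely see each
other's vector.

\begin{lema}\label{pair}
Let $e$ and $\pi$ be as in \eqref{fact}. Suppose that
$x_1,\dots,x_m\in U$ and $\vp_1,\dots,\vp_m\in B_{U^*}$ satisfy
$\vp_i(x_i)=1$ for all $i$ and
\begin{equation}\label{many}
\lambda\Big\|\sum_{j=1}^m|ex_j|\Big\|<\frac{m-1}{2}.
\end{equation}
Then there are $i\neq j$ and $f\in C(K)$ such that
$|f|\leq|e(x_i-x_j)|$ and $(\vp_i+\vp_j)(\pi f)>1$.
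\end{lema}

\begin{proof}
Put $\mu_i=\vp_i\circ\pi$ and $c_{ij}=|\mu_i|(|ex_j|)\geq0$. Since
$\|\mu_i\|\leq\lambda$, we have $\sum_jc_{ij}<(m-1)/2$ for each $i$.
Therefore $\sum_{i<j}(c_{ij}+c_{ji})<\binom m2$, and some pair $i<j$ has
$c_{ij}+c_{ji}<1$. Let $f$ be given by Lemma~\ref{trunc} for $a=ex_i$
and $b=ex_j$. As $\mu_i(ex_i)=1$ and $|f-ex_i|\leq|ex_j|$,
$$
\vp_i(\pi f)=1+\mu_i(f-ex_i)\geq1-c_{ij}.
$$
In the same way $\vp_j(\pi f)\geq1-c_{ji}$. Add the two inequalities.
\end{proof}

\section{Projections in $C(K)$-spaces}\label{sec:main}

\begin{teor}\label{main}
Let $U$ be of universal disposition for separable spaces, or merely for
finite dimensional spaces. Then $U$ is not isomorphic to a complemented
subspace of any $C(K)$-space. Consequently, $U$ is not injective.
\end{teor}

\begin{proof}
Suppose that $e$ and $\pi$ are as in \eqref{fact}, and fix an integer
$m>2\lambda+1$. We claim that for every $n\geq0$ there are
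$\vp\in B_{U^*}$, vectors $d_1,\dots,d_n\in U$ with
$w(d_1,\dots,d_n)\leq1$, and functions $f_1,\dots,f_n\in C(K)$ such that
\begin{equation}\label{ind}
\vp(d_k)=0,\qquad |f_k|\leq|ed_k|,\qquad \vp(\pi f_k)>\tfrac12
\qquad(1\leq k\leq n).
\end{equation}

For $n=0$ take $\vp=0$. To pass from $n$ to $n+1$, apply
Lemma~\ref{split} to $\vp$ and
$$
E=\operatorname{span}\{d_1,\dots,d_n,\pi f_1,\dots,\pi f_n\}.
$$
By (b) and \eqref{signs} we have $\|\sum_j|ex_j|\|\leq1$, so
\eqref{many} holds. Take $i$, $j$ and $f$ from Lemma~\ref{pair} and set
$$
\psi=\tfrac12(\vp_i+\vp_j),\qquad d_{n+1}=x_i-x_j,\qquad f_{n+1}=f.
$$
Then $\psi\in B_{U^*}$ satisfies \eqref{ind} for $k\leq n$, because it
agrees with $\vp$ on $E$. It satisfies \eqref{ind} for $k=n+1$ by
biorthogonality and the choice of $f$. Finally, (b) applied to
$y=\pm d_1\pm\dots\pm d_n$ gives $w(d_1,\dots,d_{n+1})\leq1$. This
proves the claim.

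Now \eqref{ind} and \eqref{signs} yield, for every $n\geq1$,
\begin{equation}\label{end}
\frac n2<\vp\Big(\pi\sum_{k=1}^nf_k\Big)
\leq\lambda\Big\|\sum_{k=1}^n|ed_k|\Big\|\leq\lambda,
\end{equation}
which is absurd. As for the last assertion, $U$ embeds isometrically
into $C(B_{U^*},\text{weak}^*)$, and it would be complemented there if
it were injective.
\end{proof}

\begin{rem}\label{complex}
The proof adapts to complex scalars. Use unimodular scalars instead of
signs in the definition of $w$, and take real parts in the lower
estimates. In Lemma~\ref{trunc}, let $f(s)$ be the point nearest to
$(a+b)(s)$ in the disc of centre $0$ and radius $|a-b|(s)$. Then $f$ is
continuous and
$$
|a+b-f|=(|a+b|-|a-b|)^+\leq2(|a|\wedge|b|),
$$
so $|f-a|\leq3|b|$ and $|f-b|\leq3|a|$. The factor $3$ is absorbed by
taking $m>6\lambda+1$, which gives a pair with $c_{ij}+c_{ji}<1/3$.
\end{rem}

\section{Almost-universal disposition and Banach lattices}\label{sec:lat}

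An inequality between expressions built from finitely many linear and
lattice operations holds in every Banach lattice as soon as it holds in
$\R$; see \cite[Section 1.d]{lt}. So Lemma~\ref{trunc} is valid in any
Banach lattice $L$. The same is true of Lemma~\ref{pair}, with $|\mu_i|$
the modulus of $\mu_i$ in the dual lattice $L^*$.

Only \eqref{signs} needs a substitute. For real numbers $a_1,\dots,a_n$,
the Cauchy--Schwarz and Khintchine inequalities give
$$
\sum_{k=1}^n|a_k|\leq\sqrt{3n}\;2^{-n}\sum_{\pm}|\pm a_1\pm\dots\pm a_n|.
$$
(Indeed, if $S=\sum\pm a_k$ with independent random signs and
$\sigma^2=\sum a_k^2$, then $\mathbb ES^4\leq3\sigma^4$, and H\"older's
inequality $\sigma^2\leq(\mathbb E|S|)^{2/3}(\mathbb ES^4)^{1/3}$ gives
$\sigma\leq\sqrt3\,\mathbb E|S|$.) The displayed inequality therefore
holds in $L$, and taking norms we get
\begin{equation}\label{khin}
\Big\|\sum_{k=1}^n|a_k|\Big\|\leq\sqrt{3n}\;w(a_1,\dots,a_n)
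\qquad(a_1,\dots,a_n\in L).
\end{equation}
This is enough, because the lower bound in \eqref{end} is linear in $n$.

\begin{teor}\label{lattice}
A space of almost-universal disposition for finite dimensional spaces is
not isomorphic to a complemented subspace of any Banach lattice.
\end{teor}

\begin{proof}
Let $U$ be such a space. In the proof of Lemma~\ref{split} we can take
$u$ to be $r$-isometric, for any prescribed $r>1$. Define the $x_i$ by
$u(0,rt)=\sum_it_ix_i$, and let $\vp_i$ be a Hahn--Banach extension of
$u(y,t)\mapsto t_i/r$. We still have $\vp_i\in B_{U^*}$ and
$\vp_i(x_j)=\delta_{ij}$, while (a) and (b) become
\begin{itemize}
\item[(a$'$)] $\vp_i=\vp/r$ on $E$, for every $i$;
\item[(b$'$)] $\|y+\sum_it_ix_i\|\leq r^2\max\{\|y\|,\|t\|_\infty\}$ for
all $y\in E\cap\ker\vp$ and $t\in\R^m$.
\end{itemize}

Suppose that \eqref{fact} holds with a Banach lattice $L$ in place of
$C(K)$, and fix $m$ with $2\lambda\sqrt{3m}<(m-1)/2$. We repeat the
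induction in the proof of Theorem~\ref{main}, now requiring \eqref{ind}
and $w(d_1,\dots,d_n)<2$. To pass from $n$ to $n+1$, choose $r>1$ so
close to $1$ that
$$
r^2\max\{1,w(d_1,\dots,d_n)\}<2
\qquad\text{and}\qquad
\vp(\pi f_k)>r/2\quad(k\leq n).
$$
With $E$ as before, take the $x_i$ and $\vp_i$ corresponding to this
$r$. By (b$'$) and \eqref{khin} we have
$\|\sum_j|ex_j|\|\leq2\sqrt{3m}$, so Lemma~\ref{pair} applies. Define
$\psi$, $d_{n+1}$ and $f_{n+1}$ as before. Then $\psi$ satisfies
\eqref{ind}: for $k\leq n$ by (a$'$) and the choice of $r$, and for
$k=n+1$ by construction. Moreover, (b$'$) gives
$w(d_1,\dots,d_{n+1})<2$.

Using \eqref{khin} for the last inequality in \eqref{end}, we obtain
$n/2<2\lambda\sqrt{3n}$ for all $n\geq1$, a contradiction.
\end{proof}

Theorem~\ref{lattice} contains the version of Theorem~\ref{main} for
$\mathcal M$-spaces, and it applies to $\mathcal G$ itself. It also
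applies to ultrapowers.

\begin{cor}\label{ultra}
If $U$ is of almost-universal disposition for finite dimensional spaces,
then no ultrapower $U_\U$ is isomorphic to a complemented subspace of a
Banach lattice.
\end{cor}

\begin{proof}
It suffices to check the well-known fact that $U_\U$ is again of
almost-universal disposition for $\mathfrak F$. Let $A\subset B$ be
finite dimensional, let $u:A\to U_\U$ be isometric and let $r>1$.
Choosing representatives for the images of a basis, write
$ua=[(u_ia)]$ with uniformly bounded operators $u_i:A\to U$. The unit
sphere of $A$ is compact, so the set $J$ of those $i$ for which $u_i$ is
$r$-isometric belongs to $\U$. For $i\in J$, the formula
$$
\|b\|_i=\inf_{a\in A}\big(\|u_ia\|+r\|b-a\|\big)
$$
defines a norm on $B$ with $r^{-1}\|b\|\leq\|b\|_i\leq r\|b\|$, and
$\|a\|_i=\|u_ia\|$ for $a\in A$. Hence $u_i$ has an extension
$u_i':B\to U$ which is $r$-isometric for $\|\cdot\|_i$, and so
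$r^2$-isometric for the original norm. Put $u_i'=0$ for $i\notin J$.
Then $b\mapsto[(u_i'b)]$ is an $r^2$-isometric extension of $u$.
\end{proof}

\begin{rem}
For $\mathcal M$-spaces and countably incomplete ultrafilters,
Corollary~\ref{ultra} is \cite[Corollary 6.2]{ud}. The assertion that
such ultrapowers of $\mathcal G$ are not complemented in $C(K)$-spaces
was first made by Henson and Moore \cite[Theorem 6.8]{hm}; the gap in
their argument is discussed in \cite{up}.
\end{rem}

\end{document}
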